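\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\title[Unconditional film rupture in a thermocapillary thin-film model]{Unconditional film rupture for square and hexagonal patterns in a two-dimensional thermocapillary thin-film model}
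\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the global bifurcation branches of stationary square and hexagonal patterns of the thin-film equation
\[
\partial_t h+\nabla\cdot\Bigl(h^3(\nabla\Delta h-g\nabla h)+M\frac{h^2}{(1+h)^2}\nabla h\Bigr)=0,\qquad \x\in\R^2.
\]
B\"ohmer, Hilder and Jansen showed that these branches approach film rupture if the Marangoni number $M$ stays bounded. We remove this hypothesis. We bound $M$ explicitly, with the optimal constant for squares and down-hexagons, and prove that the minimal height $\eps$ tends to zero at both ends of each branch. Every limit point is a weak stationary solution that vanishes exactly on a periodic set of isolated points, where it behaves like $\frac M2r^2\log\frac1r$. All patterns are linearly unstable under co-periodic perturbations, and the number of unstable symmetric modes is $\frac2\pi\sqrt{\log(1/\eps)}+O(1)$. As a consequence, each branch carries infinitely many secondary bifurcation points in the class of symmetric functions with doubled period.
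\end{abstract}

\maketitle

\section{Introduction}

When a thin layer of liquid is heated from below, the troughs of its surface are warmer than the crests and have lower surface tension. Liquid is pulled out of the troughs, and in experiments the film may rupture \cite{VH97}. A long-wave model for this effect, see \cite{ODB97,BHJ24}, is the equation
\begin{equation}\label{eq:tf}
\partial_t h+\nabla\cdot\Bigl(h^3(\nabla\Delta h-g\nabla h)+M\frac{h^2}{(1+h)^2}\nabla h\Bigr)=0,\qquad t>0,\quad \x=(x,y)\in\R^2,
\end{equation}
for the film height $h$, with gravitational constant $g>0$ and Marangoni number $M$.

In one space dimension, Bruell, Hilder and Jansen \cite{BHJ24} used phase-plane methods to follow periodic steady states from the flat film $h\equiv1$ up to a solution that touches the substrate. In two dimensions, B\"ohmer, Hilder and Jansen \cite{BHJ25} constructed, for each wave number $k_0>0$, global curves $(h(s),M(s))_{s\in\R}$ of square and of hexagonal patterns with mean one. The curves bifurcate from the flat film at
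\[
M^*(k_0)=4g+4k_0^2 .
\]
They proved that $\inf_s\min h(s)=0$ \emph{provided that $M(s)$ is bounded}. Three problems are left open in \cite[Sec.~6]{BHJ25}: the bound on $M(s)$, the existence of a stationary film-rupture solution, and the stability of patterns of large amplitude. This paper addresses all three, for every $g>0$ and $k_0>0$.

\subsection{Main results of the paper}

On the hexagonal curve, $s>0$ corresponds to up-hexagons and $s<0$ to down-hexagons. We show that
\begin{itemize}
\item the Marangoni number satisfies $0<c\le M(s)<9M^*(k_0)$ on every branch, see Theorem~\ref{thm:bounds};
\item for squares and down-hexagons, the optimal bound $M(s)<M^*(k_0)$ holds for all $s\neq0$, see Theorem~\ref{thm:sharp};
\item the minimal height $\eps(s)=\min h(s)$ tends to zero as $s\to\pm\infty$. The branch is precompact in $W^{2,p}$ for all $p<\infty$, and each of its limit points $(h_\infty,M_\infty)$ is a weak stationary solution with isolated zeros, see Theorem~\ref{thm:rupture};
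\item at distance $r$ from a zero, $h_\infty=\frac{M_\infty}2r^2\log\frac1r+O(r^2\log\log\frac1r)$, and a corresponding expansion holds uniformly along the branch, see Theorem~\ref{thm:profile};
\item every nonconstant positive periodic steady state is linearly unstable under co-periodic perturbations, see Theorem~\ref{thm:unstable}. Along the branches, the number of unstable modes with the symmetry of the pattern is $\frac2\pi\sqrt{\log(1/\eps(s))}+O(1)$, see Theorem~\ref{thm:index};
\item each half of each branch contains infinitely many secondary bifurcation points in the class of symmetric functions with doubled period, see Theorem~\ref{thm:secondary}.
\end{itemize}
We do not prove that an end of a branch has only one limit point; see Section~\ref{sec:discussion}.

\head{A ground state inequality}
The gradient of a steady state is annihilated by the Schr\"odinger operator $-\Delta-W$, where $W=M/(h(1+h)^2)-g$. Along the branches, $\nabla h$ turns out to be the \emph{ground state} of this operator on the vector fields that share the symmetry of the pattern. Hence $\int W|X|^2\le\int|\nabla X|^2$ for all such fields $X$. This inequality replaces the phase plane. A global test field bounds $M$ and $\log h$ and confines the zeros of the limit. Localised test fields give the rupture profile.

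\head{Positivity of Fourier coefficients}
The optimal bound has a different source. As a function of the depth $1-h$, the nonlinearity is a power series with positive coefficients. We deduce that, for squares and down-hexagons centred at a minimum, all Fourier coefficients of $1-h$ stay nonnegative along the branch.

\head{Oscillation near rupture}
Near a rupture point, $W\approx 2/(r^2\log\frac1r)$. Radial solutions of the linearised equation therefore oscillate infinitely often, and the Morse index diverges along the branch. The divergence is very slow, which is consistent with the eventually decreasing $M(s)$ in the computations of \cite{BHJ25}.

\subsection{Related results}

Nodal properties are a standard way to exclude closed loops in global bifurcation \cite{HK91,BT03}, and they are used for this purpose in \cite{BHJ25}. Our variational approach to them adapts the work of Rohleder \cite{Roh21} on the hot spots conjecture. He characterised gradients of Neumann eigenfunctions as minimisers among tangential vector fields and applied Courant's absolute value argument to their components. The use of a stability inequality to obtain a priori bounds is classical, see \cite{Dup11}. Cones of nonnegative Fourier coefficients appear in the existence theory of periodic travelling waves, for example in \cite{Che04}.

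Near rupture, the stationary problem resembles $\Delta u=-\log u$. For energy minimisers of that problem, the growth rate $r^2|\log r|$ is due to de Queiroz and Shahgholian \cite{QS17}, and singular free boundary points are studied in \cite{DTZ26}. The solutions considered here are not minimisers, and we need estimates that are uniform in $\min h$.

Theorem~\ref{thm:unstable}(i) carries over to two dimensions the instability criterion of Laugesen and Pugh \cite{LP00} for convex coefficients, and the test function is modelled on theirs. That an unbounded Morse index forces turning points or bifurcations on an analytic branch is known from Stokes waves \cite{BDT00} and from singular or supercritical elliptic problems \cite{GW08,Kum25}. We follow that line of argument in Theorem~\ref{thm:secondary}.

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes notation and states the results from bifurcation theory that we use. Section~\ref{sec:nodal} proves the ground state inequality, and Section~\ref{sec:bounds} derives the bounds on $M$ and $h$. Section~\ref{sec:rupture} treats film rupture. Section~\ref{sec:stability} is concerned with instability and secondary bifurcations, and Section~\ref{sec:discussion} lists what remains open.

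\section{Stationary problem and setup}\label{sec:setup}

Throughout, $c$ and $C$ denote positive constants that depend only on $g$, $k_0$ and any indicated subscripts.

\subsection{Periodicity and symmetry}

The critical wave vectors $\Lambda$ and two lengths $a,\tau$ are given by
\begin{align*}
&\Lambda=\{(\pm k_0,0),(0,\pm k_0)\}, && a=\pi/k_0, && \tau=1 &&\text{(squares)},\\
&\Lambda=\{(0,\pm k_0),\tfrac{k_0}2(\pm\sqrt3,\pm1)\}, && a=2\pi/(\sqrt3k_0), && \tau=1/\sqrt3 &&\text{(hexagons)}.
\end{align*}
The hexagonal lattice is rotated by $\pi/6$ relative to \cite{BHJ25}. Let $\Gamma$ be the Fourier lattice generated by $\Lambda$, let $\Omega$ be a period cell, and let $\mean{\cdot}$ denote the mean over a period cell. Consider the open right triangle
\[
T=\{0<x<a,\ 0<y<\tau x\}\quad\text{with vertices}\quad A_0=(0,0),\quad A_1=(a,0),\quad A_2=(a,\tau a).
\]
Let $G$ be the group generated by the reflections in the sides of $T$. The images of $T$ under $G$ tile the plane. A function is $\Omega$-periodic and $D_4$- or $D_6$-symmetric, as in \cite{BHJ25}, exactly when it is $G$-invariant.

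The function $\psi=\sum_{\bk\in\Lambda}e^{i\bk\cdot\x}$ is $G$-invariant and satisfies $-\Delta\psi=k_0^2\psi$. For squares, $\nabla\psi=-2k_0(\sin k_0x,\sin k_0y)$. For hexagons,
\[
\partial_x\psi=-2\sqrt3k_0\sin\tfrac{\pi x}{a}\cos\tfrac{k_0y}2,\qquad
\partial_y\psi=-2k_0\sin\tfrac{k_0y}2\bigl(2\cos\tfrac{k_0y}2+\cos\tfrac{\pi x}{a}\bigr),
\]
and $\cos\frac{k_0y}2>\frac12$ in $T$. In both cases, both components of $\nabla\psi$ are negative in $T$, and $\nabla\psi$ vanishes in $\overline T$ only at the vertices. Moreover,
\begin{equation}\label{eq:psi}
\int_\Omega|\nabla\psi|^{-2/3}<\infty\qquad\text{and}\qquad |\nabla\psi|^2\le\tfrac83\mean{|\nabla\psi|^2}.
\end{equation}
The first property follows from the formulas for $\partial_x\psi$. For the second, squares have $|\nabla\psi|^2\le8k_0^2$ with mean $4k_0^2$. For hexagons, $\nabla\psi=-2\sum_{j=1}^3\bk_j\sin(\bk_j\cdot\x)$ with $\bk_j\in\Lambda$ and $\bk_1+\bk_2+\bk_3=0$. Since $|\pm\bk_1\pm\bk_2\pm\bk_3|\le2k_0$, convexity gives $|\nabla\psi|^2\le16k_0^2$, and the mean is $6k_0^2$.

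\subsection{Stationary solutions}

Set
\[
f(h)=\frac1{1+h}+\log\frac h{1+h},\qquad\text{so that}\qquad f'(h)=\frac1{h(1+h)^2}.
\]
On $(0,\infty)$ we have $f<0$, $f'>0$, $f''<0$ and $f'''>0$. The flux in \eqref{eq:tf} equals $h^3\nabla(\Delta h-gh+Mf(h))$. Testing with the expression in brackets shows that a positive periodic function is stationary if and only if this expression is constant. For $\mean h=1$ this reads
\begin{equation}\label{eq:stat}
\Delta h-g(h-1)+M\bigl(f(h)-\mean{f(h)}\bigr)=0 .
\end{equation}
Positive $H^2$-solutions are smooth. Differentiating the equation gives
\begin{equation}\label{eq:grad}
(\Delta+W)\nabla h=0,\qquad W:=Mf'(h)-g .
\end{equation}
Thus $\int_\Omega W|\nabla h|^2=\int_\Omega|D^2h|^2$. Every nonconstant solution therefore has $\max W>0$, and in particular $M>0$.

\subsection{The global bifurcation curve}

Let $\Xcal$ be the space of $G$-invariant $H^2_{\rm loc}$-functions with mean zero. Write $h=1+v$, and denote the left-hand side of \eqref{eq:stat} by $F(v,M)$. Let $\Scal$ be the set of zeros of $F$ in $\{v\in\Xcal:v>-1\}\times\R$.

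By \cite[Thms.~3.1, 3.2 and 4.1]{BHJ25}, the analytic global bifurcation theorem \cite[Thm.~9.1.1]{BT03}, \cite[Thm.~6]{CSV16} applies to $F$. It gives a continuous curve $\Ccal=\{(v(s),M(s)):s\in\R\}\subset\Scal$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $M(0)=M^*(k_0)$ and, after scaling $s$, $v(s)=s\psi+o(s)$ in $\Xcal$ as $s\to0$.
\item\label{C2} Near each $s$, the curve has an injective real-analytic reparametrisation. The values of $s$ at which $\partial_vF(v(s),M(s))$ is not invertible have no accumulation point.
\item\label{C3} Either $\Ccal$ is a closed loop, or for each $j\in\mathbb N$ it lies outside $\{|M|\le j,\ \|v\|_{\Xcal}\le j,\ v\ge-1+1/j\}$ for all sufficiently large $|s|$.
\end{enumerate}
We also use the theorem on global bifurcation in cones \cite[Thm.~9.2.2]{BT03}. Suppose that $\Kcal\subset\Xcal$ is a closed cone such that
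\begin{enumerate}[label=(\alph*)]
\item $v(s)\in\Kcal$ for small $s>0$;
\item if $0\neq\xi\in\Kcal\cap\ker\partial_vF(0,M)$, then $M=M^*(k_0)$ and $\xi$ is a positive multiple of $\psi$;
\item the set $\{(v,M)\in\Scal:v\in\Kcal\setminus\{0\}\}$ is open in $\Scal$.
\end{enumerate}
Then $v(s)\in\Kcal\setminus\{0\}$ for all $s>0$, and $\Ccal$ is not a closed loop. The same statement holds for $s<0$ with $-\psi$ in place of $\psi$.

\section{Nodal property and ground state inequality}\label{sec:nodal}

A vector field $X$ is \emph{equivariant} if $X(\sigma\x)=D\sigma\,X(\x)$ for all $\sigma\in G$. Let $\mathcal V$ be the space of equivariant fields in $H^1_{\rm loc}(\R^2;\R^2)$. Restriction to $T$ identifies $\mathcal V$ with the fields $X=(X_1,X_2)\in H^1(T;\R^2)$ that are tangential to $\partial T$, that is,
\begin{equation}\label{eq:bc}
X_2=0\ \text{ on }A_0A_1,\qquad X_1=0\ \text{ on }A_1A_2,\qquad X_2=\tau X_1\ \text{ on }A_0A_2 .
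\end{equation}
For a smooth $G$-invariant function $W$, the componentwise operator $-\Delta-W$ commutes with $G$. On equivariant fields it is self-adjoint with compact resolvent, and its form domain is $\mathcal V$. Its eigenvalues $\mu_1(W)\le\mu_2(W)\le\dots$ depend continuously on $W\in L^\infty$, and its eigenfields are smooth on $\R^2$. The next lemma follows the argument of \cite{Roh21}.

\begin{lemma}\label{lem:ground}
The eigenvalue $\mu_1(W)$ is simple and has an eigenfield whose components are both positive in $T$. Every eigenfield with nonnegative components in $T$ belongs to $\mu_1(W)$.
\end{lemma}

\begin{proof}
Let $X\neq0$ minimise the Rayleigh quotient $\int_T(|\nabla X|^2-W|X|^2)/\int_T|X|^2$. Since $\tau>0$, the field $Y=(|X_1|,|X_2|)$ on $T$ also satisfies \eqref{eq:bc}. It has the same quotient, so it is an eigenfield. By the strong maximum principle, each component of $Y$ is either positive or identically zero in $T$.

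On the side $A_0A_2$ we have $Y_2=\tau Y_1$. We also have $\partial_\nu(Y_1+\tau Y_2)=0$ there, because the tangential component is even under the reflection in this side. If one component vanished identically, the other would have zero Cauchy data on $A_0A_2$ and would vanish by Hopf's lemma. So both components are positive.

In particular, $X_1$ has no zero in $T$ for any nonzero minimiser $X$. The minimisers therefore form a one-dimensional space. Finally, an eigenfield with nonnegative components is not orthogonal to $Y$.
\end{proof}

Define the closed cone
\[
\Kcal=\{v\in\Xcal:\ \partial_xv\le0\text{ and }\partial_yv\le0\text{ in }T\}.
\]
For hexagons it is smaller than the cone used in \cite{BHJ25}. The sign of $\nabla\psi$ gives
\begin{equation}\label{eq:sign}
k_0^2\int_\Omega v\psi=\int_\Omega\nabla v\cdot\nabla\psi>0\qquad\text{for }v\in\Kcal\setminus\{0\}.
\end{equation}
We call a solution $(h,M)=(1+v,M)$ with $(v,M)\in\Scal$ a \emph{monotone pattern} if $v\neq0$ and $v\in\Kcal\cup(-\Kcal)$.

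\begin{proposition}\label{prop:nodal}
The curve $\Ccal$ is not a closed loop, and $\pm v(s)\in\Kcal\setminus\{0\}$ for $\pm s>0$. Every monotone pattern satisfies
\begin{equation}\label{eq:gs}
M\int_\Omega f'(h)|X|^2\le\int_\Omega\bigl(|\nabla X|^2+g|X|^2\bigr)\qquad\text{for all }X\in\mathcal V .
\end{equation}
\end{proposition}

\begin{proof}
For a nonconstant solution in $\Scal$, the field $\nabla h$ is an eigenfield with eigenvalue $0$ by \eqref{eq:grad}. By Lemma~\ref{lem:ground}, the following are therefore equivalent: the solution is a monotone pattern; $\mu_1(W)=0$; $\mu_2(W)>0$. The condition $\mu_1(W)=0$ gives \eqref{eq:gs}. By \eqref{eq:sign}, the sign of $\int_\Omega v\psi$ decides whether a monotone pattern has $v\in\Kcal$ or $v\in-\Kcal$.

We check (a)--(c) for $\Kcal$; the proof for $-\Kcal$ is the same. At the bifurcation point, $W\equiv k_0^2$. Lemma~\ref{lem:ground} applied to $-\nabla\psi$ gives $\mu_1(k_0^2)=0<\mu_2(k_0^2)$. Hence $\mu_2(W)>0$ for small $s$, and (a) follows from \ref{C1}. In (b) we have $\Delta\xi+(M/4-g)\xi=0$ and $\int_\Omega\xi\psi>0$. This forces $M/4-g=k_0^2$, and then $\xi$ is a positive multiple of $\psi$. Finally, (c) holds because $\mu_2(W)>0$ and $\int_\Omega v\psi>0$ are open conditions.
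\end{proof}

For a monotone pattern, put $V=A_2$ if $v\in\Kcal$ and $V=A_0$ if $v\in-\Kcal$. Then $h$ is nondecreasing along every segment in $\overline T$ that starts at $V$. We write
\[
\eps=h(V)=\min h,\qquad Z=\{\sigma V:\sigma\in G\}.
\]
The set $Z$ is a square lattice for squares, a triangular lattice for down-hexagons, and the vertex set of a honeycomb for up-hexagons. In each case $h$ is invariant under the rotation about $V$ by $2\pi/m$, with $m=4$, $6$ and $3$ respectively.

\begin{remark}\label{rem:shift}
For squares, translation by $A_2$ preserves $\Xcal$ and maps $\psi$ to $-\psi$. The curve $s\mapsto(v(-s)(\cdot+A_2),M(-s))$ again satisfies \ref{C1}--\ref{C3}. It therefore suffices to treat $s<0$ for squares, and we always place the origin at a minimum of a square pattern.
\end{remark}

\section{Uniform bounds along the branch}\label{sec:bounds}

\subsection{Bounds for all monotone patterns}

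\begin{theorem}[Uniform bounds]\label{thm:bounds}
Every monotone pattern, and in particular every point of $\Ccal$ with $s\ne0$, satisfies
\[
c\le M\le\tfrac{968}{27}(g+k_0^2)<9M^*(k_0)
\]
and, for every $1<p<\infty$,
\[
\|h\|_{W^{2,p}(\Omega)}+\|\log h\|_{L^p(\Omega)}\le C_p,\qquad \int_\Omega\frac{|\nabla\psi|^2}{h}\le C .
\]
\end{theorem}

\begin{proof}
\step1 Upper bound on $M$. Take $X=\nabla\psi$ in \eqref{eq:gs}. With the weight $\omega=|\nabla\psi|^2/\mean{|\nabla\psi|^2}$, which has mean one, we obtain
\begin{equation}\label{eq:test}
M\mean{f'(h)\,\omega}\le g+k_0^2 .
\end{equation}
By \eqref{eq:psi}, $\mean{h\omega}\le\frac83\mean h=\frac83$. Since $f'$ is convex and decreasing, Jensen's inequality yields
\[
\mean{f'(h)\omega}\ge f'(\mean{h\omega})\ge f'(\tfrac83)=\tfrac{27}{968}.
\]

\step2 Integrability. By H\"older's inequality, \eqref{eq:psi} and \eqref{eq:test},
\[
\int_\Omega(Mf'(h))^{1/4}\le\Bigl(\int_\Omega Mf'(h)|\nabla\psi|^2\Bigr)^{1/4}\Bigl(\int_\Omega|\nabla\psi|^{-2/3}\Bigr)^{3/4}\le C .
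\]
On $(0,\infty)$ we have $|f|^p\le C_p(1+(f')^{1/4})$. As $M$ is bounded above, this gives $\|Mf(h)\|_{L^p}^p\le C_pM^{p-1/4}$. The $L^p$-estimate for $\Delta-g$, applied to \eqref{eq:stat}, then shows
\begin{equation}\label{eq:w2p}
\|h-1\|_{W^{2,p}(\Omega)}\le C_pM^{1-\frac1{4p}}\le C_p .
\end{equation}

\step3 Lower bound on $M$. If $M$ is sufficiently small, \eqref{eq:w2p} with $p=2$ gives $h\ge\frac12$ and hence $W\le Mf'(\frac12)-g<0$. This is impossible for a nonconstant solution, so $M\ge c$.

Finally, $h\le C$ by \eqref{eq:w2p}. Thus $f(h)-\log h$ is bounded and $f'(h)\ge c/h$. The two remaining estimates follow from Step~2 and \eqref{eq:test}.
\end{proof}

\subsection{The optimal bound for squares and down-hexagons}

The constant $M^*(k_0)$ in the next theorem is optimal because $M(s)\to M^*(k_0)$ as $s\to0$. The bound is false for small up-hexagons, by \cite[Thm.~3.2]{BHJ25}.

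\begin{theorem}[Optimal bound]\label{thm:sharp}
Let $s<0$, and let $w=1-h(s)=\sum_{\gamma\in\Gamma}\hat w(\gamma)e^{i\gamma\cdot\x}$. Then $\hat w(\gamma)>0$ for all $\gamma\neq0$. Moreover,
\[
M(s)<M^*(k_0)\qquad\text{and}\qquad \eps(s)\le h(s)\le2-\eps(s).
\]
\end{theorem}

\begin{proof}
The function $f'(1-w)=(1-w)^{-1}(2-w)^{-2}$ has positive Taylor coefficients at $w=0$. Hence, for $|w|<1$,
\[
\Theta(w):=f(1)-f(1-w)=\sum_{n\ge1}b_nw^n\qquad\text{with }b_n>0,\quad b_1=\tfrac14 .
\]
The coefficients $\hat w(\gamma)$ are real, $\hat w(0)=0$, and \eqref{eq:stat} becomes
\begin{equation}\label{eq:fourier}
(g+|\gamma|^2)\,\hat w(\gamma)=M\,\widehat{\Theta(w)}(\gamma),\qquad\gamma\in\Gamma\setminus\{0\}.
\end{equation}
By \eqref{eq:sign} and symmetry, $\hat w>0$ on $\Lambda$. The norm $\|u\|_A=\sum_\gamma|\hat u(\gamma)|$ is submultiplicative and is controlled by the $H^2$-norm.

\step1 A positivity criterion. Suppose that, for some $\theta<1$ and $R>0$,
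\begin{equation}\label{eq:crit}
\|w\|_A\le\theta,\qquad M\Theta'(\theta)<g+R^2,\qquad \hat w(\gamma)\ge0\ \text{ for }|\gamma|<R .
\end{equation}
We claim that $\hat w\ge0$ on $\Gamma$. Write $w=w_+-w_-$, where $\hat w_\pm$ are the positive and negative parts of $\hat w$. The Fourier coefficients of $\Theta(w_+)$ are nonnegative. Summing \eqref{eq:fourier} over those $\gamma$ with $\hat w(\gamma)<0$, we find
\[
(g+R^2)\|w_-\|_A\le M\|\Theta(w_+)-\Theta(w)\|_A\le M\Theta'(\theta)\|w_-\|_A .
\]
Thus $w_-=0$.

\step2 Continuation. Let $I$ be the set of $s<0$ for which $\hat w\ge0$. It is closed in $(-\infty,0)$. As $s\to0$, we have $M\Theta'(\|w\|_A)\to g+k_0^2$. So \eqref{eq:crit} holds for small $|s|$, with $R$ the smallest length of a vector in $\Gamma\setminus(\Lambda\cup\{0\})$. Hence $I$ is not empty.

Let $s_0\in I$. Then $\|w\|_A=w(0)=1-\eps(s_0)<1$. Each $\gamma\in\Gamma\setminus\{0\}$ is a sum of some number $n$ of elements of $\Lambda$. Then $\widehat{w^n}(\gamma)>0$, and $\hat w(\gamma)>0$ by \eqref{eq:fourier}. Fix $\theta\in(\|w\|_A,1)$, and then $R$ with $M(s_0)\Theta'(\theta)<g+R^2$. Only finitely many $\gamma$ satisfy $|\gamma|<R$, so \eqref{eq:crit} persists for $s$ near $s_0$. Therefore $I$ is open, and $I=(-\infty,0)$.

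\step3 Conclusion. We have $|w|\le\|w\|_A=1-\eps$. For $\bk\in\Lambda$ we have $\widehat{w^3}(\bk)\ge\hat w(\bk)^3$, so \eqref{eq:fourier} gives
\begin{equation}\label{eq:quant}
M\bigl(\tfrac14+b_3\hat w(\bk)^2\bigr)\le g+k_0^2 .
\end{equation}
In particular, $M<M^*(k_0)$.
\end{proof}

\section{Film rupture}\label{sec:rupture}

\subsection{Existence of film-rupture solutions}

\begin{theorem}[Film rupture]\label{thm:rupture}
On the square and on the hexagonal branch,
\[
\lim_{s\to\pm\infty}\min h(s)=0 .
\]
Every sequence $s_j\to\infty$ or $s_j\to-\infty$ has a subsequence along which $M(s_j)\to M_\infty$ and $h(s_j)\to h_\infty$ in $W^{2,p}(\Omega)$ for all $p<\infty$. Every such limit has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $h_\infty\ge0$ is $G$-invariant, has mean one, and vanishes exactly on $Z$.
\item It satisfies $\log h_\infty\in L^p(\Omega)$ for all $p<\infty$ and solves \eqref{eq:stat} almost everywhere. It is smooth on $\R^2\setminus Z$, and the flux in \eqref{eq:tf} vanishes there. In particular, $h_\infty$ is a weak stationary solution in the sense that, for all $\varphi\in C_c^\infty(\R^2)$,
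\[
\int_{\R^2}\Delta h_\infty\,\nabla\cdot(h_\infty^3\nabla\varphi)+\Bigl(gh_\infty^3-M_\infty\frac{h_\infty^2}{(1+h_\infty)^2}\Bigr)\nabla h_\infty\cdot\nabla\varphi=0 .
\]
\item We have $0<M_\infty<9M^*(k_0)$. For squares and down-hexagons, $M_\infty<M^*(k_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nodal}, the second alternative in \ref{C3} holds. By Theorem~\ref{thm:bounds}, $M(s)$ and $\|v(s)\|_\Xcal$ are bounded. Hence $\min h(s)\to0$.

\step1 Convergence. By Theorem~\ref{thm:bounds}, we can pass to a subsequence with $M(s_j)\to M_\infty>0$ and $h(s_j)\to h_\infty$ in $C^1$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\int_\Omega\frac{|\nabla\psi|^2}{h_\infty}<\infty ,
\end{equation}
so $h_\infty>0$ almost everywhere. The functions $f(h(s_j))$ converge almost everywhere and are bounded in every $L^p$. They therefore converge in every $L^p$ with $p<\infty$. By \eqref{eq:stat}, $h(s_j)\to h_\infty$ in $W^{2,p}$, and $h_\infty$ solves \eqref{eq:stat}. The weak formulation holds for each $h(s_j)$ and passes to the limit. Elliptic regularity shows that $h_\infty$ is smooth where it is positive, and differentiating \eqref{eq:stat} shows that the flux vanishes there.

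\step2 The zero set. Clearly $h_\infty(V)=0$. Suppose that $h_\infty(\mathbf z)=0$ for some $\mathbf z\in\overline T\setminus\{V\}$. By monotonicity, $h_\infty$ vanishes on the segment $S$ from $V$ to $\mathbf z$. Since $h_\infty$ is Lipschitz, $h_\infty\le C\operatorname{dist}(\cdot,S)$. The midpoint of $S$ is not a vertex of $T$, so $|\nabla\psi|$ is bounded below near it. But $1/\operatorname{dist}(\cdot,S)$ is not integrable near this point, which contradicts \eqref{eq:fatou}. This completes the proof of (i) and (ii).

\step3 The limiting Marangoni number. The first assertion in (iii) follows from Theorem~\ref{thm:bounds}. For the second, pass to the limit in \eqref{eq:quant}. The limit $w_\infty=1-h_\infty$ lies in $\Kcal\setminus\{0\}$, so $\hat w_\infty(\bk)>0$ by \eqref{eq:sign}.
\end{proof}

\subsection{The rupture profile}

The rotational symmetry about $V$ removes the logarithmic loss in the usual estimate for Poisson's equation. We write $B_R$ for the disc of radius $R$ about the origin.

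\begin{lemma}\label{lem:potential}
Let $m\ge3$, and let $u\in H^2(B_{2\rho})$ be invariant under the rotation by $2\pi/m$. Suppose that $\|\Delta u\|_{L^2(B_R)}\le R\,\kappa(R)$ for $0<R\le2\rho$, where $\kappa$ is nonincreasing. Then
\[
|u(\x)-u(0)|\le C_{\rho,m}|\x|^2\bigl(\kappa(|\x|)+\sup|u|\bigr)\qquad\text{for }0<|\x|\le\rho .
\]
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$, where $u_1$ is the Newtonian potential of $\Delta u$ on $B_{2\rho}$. Both parts are invariant under the rotation. The function $u_2$ is harmonic, $\nabla u_2(0)=0$, and $\sup|u_2|\le\sup|u|+C_\rho\kappa(2\rho)$. So $u_2$ obeys the claimed bound.

Averaging over the rotations gives, in complex notation,
\[
u_1(z)-u_1(0)=\frac1{2\pi m}\int_{B_{2\rho}}\log\bigl|1-(z/\zeta)^m\bigr|\,\Delta u(\zeta)\,d\zeta .
\]
By scaling, the kernel has norm $C_m|z|$ in $L^2(B_{2|z|})$. This disc therefore contributes at most $C_m|z|^2\kappa(|z|)$. On the annulus $2^j|z|\le|\zeta|\le2^{j+1}|z|$ with $j\ge1$, the kernel is at most $C2^{-3j}$ in modulus. The annulus contributes at most $C2^{-j}|z|^2\kappa(|z|)$. Summing over $j$ proves the lemma.
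\end{proof}

\begin{theorem}[Rupture profile]\label{thm:profile}
There are $\rho>0$ and $C$ such that every monotone pattern with $\eps\le\rho^2$ satisfies
\begin{equation}\label{eq:profile}
\Bigl|h(\x)-\eps-\frac M4r^2\ell(r)\Bigr|\le Cr^2\log\ell(r)\qquad\text{for }r=|\x-V|\le\rho,
\end{equation}
where $\ell(r)=\log\frac1{\eps+r^2}$. Consequently, every limit in Theorem~\ref{thm:rupture} satisfies
\[
h_\infty(\x)=\frac{M_\infty}2r^2\log\frac1r+O\Bigl(r^2\log\log\frac1r\Bigr)\qquad\text{as }r\to0 .
\]
In particular, $h_\infty\notin W^{2,\infty}$, so the regularity in Theorem~\ref{thm:rupture} is optimal in the scale $W^{2,p}$.
\end{theorem}

\begin{proof}
Translate $V$ to the origin. Choose $\rho$ so small that the discs of radius $4\rho$ about the points of $Z$ are disjoint and $\ell\ge3$ on $[0,2\rho]$. For $r\le R\le2\rho$ we have $\ell(r)\le\ell(R)+2\log(R/r)$, and the same inequality holds for $\log\ell$. Therefore
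\begin{equation}\label{eq:ell}
\|\ell\|_{L^2(B_R)}\le CR\,\ell(R),\qquad\|\log\ell\|_{L^2(B_R)}\le CR\log\ell(R).
\end{equation}
By Theorem~\ref{thm:bounds} and \eqref{eq:stat},
\begin{equation}\label{eq:lap}
\Delta h=M\log(1/h)+O(1).
\end{equation}

\step1 An averaged lower bound on $h$. Fix a smooth function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $R\le2\rho$, the field
\[
X(\x)=\sum_{\mathbf z\in Z}\eta(|\x-\mathbf z|/R)\,(\x-\mathbf z)
\]
is equivariant, and $|\nabla X|\le C$. Since $Mf'(h)\ge c/h$, the inequality \eqref{eq:gs} gives $\int_{B_R}r^2/h\le CR^2$. Put $\beta=\log(1+r^2/h)$. Then $\beta^2\le r^2/h$. Using also $h\ge\eps$, we obtain
\begin{equation}\label{eq:beta}
\|\beta\|_{L^2(B_R)}\le CR\qquad\text{and}\qquad\log(1/h)\le\ell+\beta .
\end{equation}

\step2 An upper bound on $h$. By \eqref{eq:lap}, \eqref{eq:beta} and $h\le C$, we have $|\Delta h|\le C(\ell+\beta)$ in $B_{2\rho}$. By \eqref{eq:ell}, Lemma~\ref{lem:potential} applies with $\kappa=C\ell$ and gives $h\le\eps+Cr^2\ell$ in $B_\rho$. For $\rho\le r\le2\rho$ this bound is trivial. Hence $h\le C(\eps+r^2)\ell$ in $B_{2\rho}$, that is,
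\begin{equation}\label{eq:lower}
\log(1/h)\ge\ell-\log\ell-C .
\end{equation}

\step3 Conclusion. Combining \eqref{eq:lap}--\eqref{eq:lower} gives $|\Delta h-M\ell|\le C(\log\ell+\beta)$. A direct computation gives $\Delta(r^2\ell)=4\ell+O(1)$, uniformly in $\eps$. Now \eqref{eq:profile} follows from Lemma~\ref{lem:potential} with $u=h-\frac M4r^2\ell$ and $\kappa=C\log\ell$. The expansion of $h_\infty$ is obtained by letting $\eps\to0$.
\end{proof}

\section{Instability and secondary bifurcations}\label{sec:stability}

The linearisation of \eqref{eq:tf} about a positive periodic steady state is $\partial_t\varphi=\Lcal\varphi$, where
\[
\Lcal\varphi=B(\Delta\varphi+W\varphi),\qquad B\varphi=-\nabla\cdot(h^3\nabla\varphi).
\]
On periodic functions with mean zero, $B$ is positive and invertible, and $\Lcal$ is self-adjoint with discrete spectrum for the inner product $\mean{\varphi\,B^{-1}\chi}$. The quadratic form of $-\Lcal$ is
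\[
Q(\varphi)=\mean{|\nabla\varphi|^2-W\varphi^2}.
\]
By the min-max principle, the number of positive eigenvalues of $\Lcal$ equals the index of $Q$. This is the maximal dimension of a space of mean-zero functions on which $Q$ is negative definite. The same holds within any symmetry class of $h$.

\subsection{Instability at every amplitude}

\begin{theorem}\label{thm:unstable}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $h$ be a nonconstant positive stationary solution of \eqref{eq:tf} that is periodic with respect to some lattice. Then $\Lcal$ has a positive eigenvalue whose eigenfunction has the same periods.
\item For squares and down-hexagons on $\Ccal$, the eigenfunction can be chosen $G$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), choose coordinates such that $h_x\not\equiv0$. Differentiating \eqref{eq:grad} gives $(\Delta+W)h_{xx}=-Mf''(h)h_x^2$. The function $h_{xx}$ has mean zero, and an integration by parts yields
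\[
Q(h_{xx})=M\mean{f''(h)h_x^2h_{xx}}=-\frac M3\mean{f'''(h)h_x^4}<0 .
\]

For (ii), take $w$ and $\Theta$ from Theorem~\ref{thm:sharp}. Then $\mean{|\nabla w|^2+gw^2}=M\mean{\Theta(w)w}$ and $W=M\Theta'(w)-g$. Therefore
\[
Q(w)=-M\sum_{n\ge2}(n-1)b_n\mean{w^{n+1}}<0 .
\]
Indeed, every $\mean{w^{n+1}}$ is nonnegative because $\hat w\ge0$, and $\mean{w^4}>0$.
\end{proof}

Part (ii) does not extend to up-hexagons, which are stable under $G$-invariant perturbations near the bifurcation point \cite[Sec.~3.4]{BHJ25}.

\subsection{The number of unstable modes}

Let $H$ be a subgroup of $G$ of finite index, and let $n_H$ be the number of $H$-orbits in $Z$. Denote by $N_H$ the number of positive eigenvalues of $\Lcal$ on $H$-invariant functions with mean zero, counted with multiplicity. For $H=G$ we have $n_H=1$. For co-periodic perturbations without further symmetry, $n_H=1$ for squares and down-hexagons, and $n_H=2$ for up-hexagons.

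\begin{theorem}\label{thm:index}
Every monotone pattern satisfies
\[
\Bigl|N_H-\frac{2n_H}\pi\sqrt{\log\frac1\eps}\,\Bigr|\le C_H .
\]
\end{theorem}

\begin{proof}
If $\eps$ is bounded below, then $W$ and hence $N_H$ are bounded. So let $\eps$ be small, and set $L=\log(1/\eps)$. We drop the mean-zero constraint, which changes the index by at most one.

\step1 The potential. Put $t=\log(1/r)$, where $r=|\x-V|$. On the annulus $\sqrt\eps\le r\le\rho$ we have $\ell=2t+O(1)$ and $\eps/r^2\le1$. Thus \eqref{eq:profile} gives $h=\frac M2r^2(t+O(\log t))$. Also $W=M/h+O(1)$. After fixing a smaller $\rho$, we obtain on this annulus
\begin{equation}\label{eq:U}
U_-(t)\le r^2W\le U_+(t)\le1,\qquad U_\pm(t)=\frac2t\bigl(1\pm Ct^{-3/4}\bigr).
\end{equation}
Here $t$ ranges over $J=(\log\frac1\rho,\frac L2)$. Outside the discs of radius $\rho$ about $Z$, monotonicity and \eqref{eq:profile} give $h\ge c$, so $W\le C$. In the disc $r\le\sqrt\eps$ we have $W\le C/\eps$.

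\step2 Bracketing. In the variables $(t,\vartheta)$, with $\vartheta$ the polar angle, the annulus contributes to $Q$ a positive multiple of
\[
\int_J\int_0^{2\pi}\bigl(\varphi_t^2+\varphi_\vartheta^2-r^2W\varphi^2\bigr)\,d\vartheta\,dt .
\]
For a lower bound, use radial functions supported in the annuli, with the same profile along each $H$-orbit. Then $N_H+1$ is at least $n_H$ times the Dirichlet index of $-\partial_t^2-U_-$ on $J$.

For an upper bound, cut along the circles $r=\sqrt\eps$ and $r=\rho$ and impose Neumann conditions. The exterior region has bounded index because $W\le C$ there. So does each inner disc, since after rescaling to the unit disc the potential is at most $C$. An $H$-invariant function is determined on all annuli by its values on $n_H$ of them. On an annulus, the nonradial Fourier modes contribute nonnegatively because $U_+\le1$. Hence $N_H$ is at most $C_H$ plus $n_H$ times the Neumann index of $-\partial_t^2-U_+$ on $J$.

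\step3 Counting zeros. By Sturm's theorems, these one-dimensional indices differ by $O(1)$ from the number of zeros in $J$ of a nontrivial solution of $\varphi_{tt}+U_\pm\varphi=0$. The substitution $z=2\sqrt{2t}$, $\varphi=z^{1/2}u$ turns this equation into
\[
u_{zz}+(1+q(z))u=0,\qquad q(z)=O(z^{-3/2}).
\]
The variable $z$ runs from a fixed positive number to $2\sqrt L$. The Pr\"ufer angle satisfies $\alpha'=1+q\sin^2\alpha$, and $q$ is integrable at infinity. The number of zeros is therefore $\frac2\pi\sqrt L+O(1)$.
\end{proof}

\subsection{Secondary bifurcations}

Let $G'\subset G$ be the group generated by the reflections in the sides of the triangle $2T$, with the convention of Remark~\ref{rem:shift} for squares. The $G'$-invariant functions are the symmetric functions that are periodic with respect to the doubled cell.

Let $H\in\{G,G'\}$. We call $s_0$ a \emph{bifurcation point for $H$} if, for some $\delta>0$, the point $(v(s_0),M(s_0))$ is a limit in $H^2_{\rm loc}\times\R$ of $H$-invariant mean-zero solutions of $F=0$ that do not lie on the arc $|s-s_0|<\delta$. We call $s_0$ a \emph{turning point} if $M(s)$ has a local extremum at $s_0$.

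\begin{theorem}\label{thm:secondary}
On each of the half-lines $s>0$ and $s<0$, the following sets are unbounded:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the set of turning points and bifurcation points for $G$;
\item the set of bifurcation points for $G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step1 Degenerate points are isolated. On $G'$-invariant functions with mean zero, $\partial_vF$ is self-adjoint. It preserves the $G$-invariant functions and hence their orthogonal complement. At $s=0$ it equals $\Delta+k_0^2$. The vectors of length $k_0$ in $\frac12\Gamma$ are exactly those in $\Lambda$, so the kernel is spanned by $\psi$. Thus $\partial_vF$ is invertible on the complement at $s=0$.

By \ref{C2} and the analytic Fredholm theorem, $\partial_vF$ is invertible on the whole space for all $s$ outside a set $D$ without accumulation points. Off $D$, the indices $N_G$ and $N_{G'}$ are locally constant, and the curve is locally a graph over $M$. In particular, $M(s)$ is strictly monotone between consecutive points of $D$.

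\step2 The change of index. Suppose that $s_0\in D\setminus\{0\}$ is not a bifurcation point for $H$. Choose $s_-<s_0<s_+$ close to $s_0$, with $M(s_-)=M(s_+)$ if $s_0$ is a turning point. Let $\Ecal(s)$ be the value at $(h(s),M(s))$ of the energy
\[
\Ecal(h,M)=\Bigl\langle\tfrac12|\nabla h|^2+\tfrac g2h^2-Mh\log\tfrac h{1+h}\Bigr\rangle .
\]
We claim that
\begin{equation}\label{eq:jump}
N_H(s_+)-N_H(s_-)=
\begin{cases}
\operatorname{sign}(\Ecal(s_+)-\Ecal(s_-))&\text{if $s_0$ is a turning point},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

On functions of mean one, the energy has $L^2$-gradient $-F$ and Hessian $Q$. A Lyapunov--Schmidt reduction at $s_0$ in the $H$-invariant class gives a family of smooth functions on a finite-dimensional space, with parameter $M$. Their critical points correspond to the nearby solutions. The correspondence preserves energy and nondegeneracy, and it shifts the Morse index by a constant.

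For $M=M(s_0)$, a small ball contains exactly one critical point. This ball is therefore an isolating neighbourhood of the negative gradient flow for all $M$ near $M(s_0)$. Its homology Conley index does not depend on $M$, see \cite{Con78,Sal85}.

If $s_0$ is not a turning point, the ball contains exactly one nondegenerate critical point for $M=M(s_-)$, and exactly one for $M=M(s_+)$. Their Morse indices must agree.

If $s_0$ is a turning point, the ball contains no critical point for $M$ on one side of $M(s_0)$, so the Conley index is trivial. For $M=M(s_\pm)$ it contains exactly two nondegenerate critical points $P_1,P_2$, labelled so that $\Ecal(P_1)\le\Ecal(P_2)$. They form an attractor--repeller pair. The exact sequence of this pair shows that the Morse index of $P_2$ exceeds that of $P_1$ by one. The two energies differ, since otherwise we could exchange the labels. This proves \eqref{eq:jump}.

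\step3 Conclusion. If the set in (i) were bounded, \eqref{eq:jump} would make $N_G(s)$ constant for large $|s|$ with $s\notin D$. But $N_G(s)\to\infty$ by Theorems~\ref{thm:rupture} and~\ref{thm:index}.

Suppose that the set in (ii) is bounded. Then for large $|s|$ there is no bifurcation point for $G'$, and hence none for $G$. The right-hand side of \eqref{eq:jump} does not depend on $H$. So $N_{G'}(s)-N_G(s)$ is constant for large $|s|$ with $s\notin D$.

On the other hand, the closed triangle $2\overline T$ meets each $G'$-orbit exactly once. It contains two points of $Z$: the points $A_0$ and $2A_1$ if $V=A_0$, and the points $A_2$ and $2A_2$ for up-hexagons. Hence $n_{G'}\ge2$, and $N_{G'}(s)-N_G(s)\to\infty$ by Theorems~\ref{thm:rupture} and~\ref{thm:index}. This is a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

The branches of \cite{BHJ25} approach film rupture for all values of $g$ and $k_0$, and their limit points are steady states that touch the substrate at isolated points. We close with three questions that the arguments above do not settle.

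\head{Uniqueness of the limit}
The minimal height converges along the whole branch, and all limit points at one end share the same zero set and the same form of the profile. However, convergence of $(h(s),M(s))$ is proved only along subsequences. By precompactness, the limit set at each end is compact and connected. Full convergence would therefore follow if the film-rupture solutions in Theorem~\ref{thm:rupture} were isolated. We have not been able to prove this.

\head{The type of the degenerate points}
We expect that the points in Theorem~\ref{thm:secondary}(i) are folds, and that those in (ii) are period-doubling bifurcations like the one computed for squares in \cite[Sec.~5.1]{BHJ25}. Both statements would follow if there were no bifurcation points for $G$ at large $|s|$. The computations in \cite{BHJ25} stop near $\eps=10^{-2}$, where $\frac2\pi\sqrt{\log(1/\eps)}$ is only about $1.4$. They could not be expected to show the growth of the index.

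\head{Up-hexagons}
For up-hexagons, the supremum of $M(s)$ lies strictly between $M^*(k_0)$ and $9M^*(k_0)$. The factor $9$ comes from the crude estimate $\mean{h\omega}\le\max\omega$, and we do not know the best constant.

\end{document}
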